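\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\ol}{\overline}

\title{S\'ark\"ozy's theorem in $\F_q[t]$ at the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a power of a prime $p$, and let $D_q(N)$ be the largest size of a set of polynomials of degree at most $N$ over $\F_q$ having no difference $P-1$ with $P$ irreducible. We prove that
\[
q^{\lfloor N/p\rfloor+1}\le D_q(N)\ll_{N,\epsilon}q^{\lfloor N/2\rfloor+2+\epsilon}.
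\]
In the large finite field limit, the exponent in S\'ark\"ozy's problem is therefore at most $1/2$ in every characteristic, and equal to $1/2$ in characteristic two. The upper bound comes from an equidistribution theorem for factorization types in arbitrary sumsets just above square-root size. For such sumsets we obtain cancellation in the M\"obius function with no further hypothesis, and an asymptotic formula for the irreducibles unless many sums share a factor.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $D(N)$ for the maximum size of a set $A\subseteq\{1,\dots,N\}$ such that $A-A+1$ contains no prime. S\'ark\"ozy \cite{Sar} showed that $D(N)=o(N)$, and the main problem since then has been to find the true order of $D(N)$. The first power saving is due to Green \cite{Gre,Gre2}.

\begin{thmA}[Green]
For some $c>0$ we have $D(N)\ll N^{1-c}$. Under GRH, $D(N)\ll_\epsilon N^{11/12+\epsilon}$.
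\end{thmA}

A construction of Ruzsa \cite{Ruz} gives a far smaller lower bound, which is expected to be near the truth.

\begin{thmB}[Ruzsa]
For some $c>0$ and all large $N$, we have $D(N)\ge N^{c/\log\log N}$.
\end{thmB}

Let $D_q(N)$ be the maximum size of a set $A\subseteq\{f\in\F_q[t]:\deg f\le N\}$ such that $A-A+1$ contains no irreducible polynomial, monic or not. This quantity was studied by L\^e and Spencer \cite{LS}. Fan and Lott \cite{FL}, and independently Kowalska \cite{Kow}, obtained power savings by Green's method.

\begin{thmC}[Fan--Lott, Kowalska]
For odd $q$ we have $D_q(N)\ll_{q,\epsilon}q^{(11/12+\epsilon)N}$. Also, $D_2(N)\ll_\epsilon 2^{(7/8+\epsilon)N}$.
\end{thmC}

The lower bounds in \cite{FL,LS} follow Ruzsa and have the shape $\exp(c_qN/\log N)$. These results leave the exponent anywhere between $0$ and $7/8$, even for $q=2$. We narrow the gap from both sides, and for large fields of characteristic two we determine the exponent.

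\begin{thm}\label{thm:main}
Let $N\ge1$ and $\epsilon>0$, and let $q$ be a power of a prime $p$. Then
\[
q^{\lfloor N/p\rfloor+1}\le D_q(N)\ll_{N,\epsilon}q^{\lfloor N/2\rfloor+2+\epsilon},
\]
and $D_q(N)\ge q^{N/4}$ if $q$ is a square.

Moreover, if $q$ is large in terms of $N$, $\epsilon$ and $s$, then any set of at least $q^{\lfloor N/2\rfloor+2+\epsilon}$ polynomials of degree at most $N$ contains $a_1,\dots,a_s$ such that $a_i-a_j+1$ is irreducible for all $i<j$.
\end{thm}

When $p=2$ the two bounds differ by a factor $O_{N,\epsilon}(q^{1+\epsilon})$, so
\[
\frac{\log D_q(N)}{N\log q}=\frac12+O\Big(\frac1N\Big)\qquad\text{for all even }q\ge q_0(N).
\]
The lower bound also shows that the analogue of the prediction $D(N)=N^{o(1)}$ is false over every finite field.

Our method applies equally to the sum of two unrelated sets. Let $\mu$ be the M\"obius function, and put $\Lambda'(f)=\deg f$ for irreducible $f$ and $\Lambda'(f)=0$ otherwise.

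\begin{thm}\label{thm:sum}
For $N\ge1$ and $\epsilon>0$ there is $\delta>0$ with the following property. Let $A$ and $B$ be any sets of polynomials of degree at most $N$ over $\F_q$ with $|A|,|B|\ge q^{\lfloor N/2\rfloor+2+\epsilon}$. Then
\begin{equation}\label{eq:mu}
\sum_{a\in A}\Big|\sum_{b\in B}\mu(a+b)\Big|\ll_{N,\epsilon}q^{-\delta}|A||B|.
\end{equation}
If no irreducible divides $a+b$ for more than $q^{-\epsilon}|A||B|$ pairs $(a,b)$, then also
\begin{equation}\label{eq:Lambda}
\sum_{a\in A}\sum_{b\in B}\Lambda'(a+b)=\big(1+O_{N,\epsilon}(q^{-\delta})\big)|A||B|.
\end{equation}
\end{thm}

The size condition is sharp to within a factor $q^{1+\epsilon}$ in every characteristic. For $N\ge2$, take $A=\{g^2:\deg g\le N/2\}$ and $B=-A$. Each irreducible divides a proportion $O(1/q)$ of the sums $g_1^2-g_2^2$, and yet only a proportion $O(1/q)$ of them are irreducible.

Factorization statistics over large finite fields are known for many structured sets, such as short intervals and progressions \cite{BBR} and large boxes of coefficients \cite{Ent}. For arbitrary sumsets, M\'erai \cite{Mer} finds irreducible divisors of large degree. Tao's algebraic regularity lemma \cite{Tao} also treats arbitrary sets, but its error term requires a density of at least $q^{-O(1)}$, whereas our sets have density about $q^{-N/2}$.

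The proof of Theorem C rests on Hayes's exponential sum bound \cite{Hay}, which cannot give an exponent below $3/4$. We use no additive Fourier analysis. We first pass to a large subset of $B$ that is well spread inside some variety $Z$. We then apply H\"older's inequality, as in Karatsuba's bound for double character sums \cite{Kar}. The resulting complete sums are stratified by means of their moments. This technique is due to Xu \cite{Xu}, who credits the key idea to Larsen, and Pierce and Xu \cite{PX} used it for character sums over boxes.

The difficulty is that we know nothing about $Z$ except its dimension and a bound on its degree. Our main geometric result says that dimension at least $\lfloor N/2\rfloor+3$ already forces the relevant Galois groups to be full symmetric groups and to be independent, in every characteristic. As in \cite{BBR}, we recognize the symmetric group from double transitivity and a transposition.

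\begin{rem}
The constants in our upper bounds depend on $N$. These bounds concern the limit $q\to\infty$, and they do not improve Theorem C for a fixed field. The lower bounds hold for all $q$ and $N$. We do not determine the exponent for odd $q$.
\end{rem}

\section{Notation}

Let $K=\ol{\F}_q$, and let $V_N\cong\mathbb A^{N+1}$ be the space of polynomials in $t$ of degree at most $N$. Throughout,
\[
h=\lfloor N/2\rfloor+1=\lceil (N+1)/2\rceil .
\]
A \emph{variety} is an irreducible closed subset of an affine space over $K$. We call $f\in V_N$ \emph{degenerate} if it has degree less than $N$ or has a multiple root. If $f\in V_N(\F_Q)$ is nondegenerate, the degrees of its irreducible factors define a conjugacy class of $S_N$, called its \emph{type}. For a character $\chi$ of $S_N$, we write $\chi(f)$ for the value on this class, and we put $\chi(f)=0$ if $f$ is degenerate. The symbol $\E$ denotes an average.

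A subset of $\mathbb A^n$ has \emph{complexity} at most $M$ if $n\le M$ and it is a Boolean combination of the zero sets of at most $M$ polynomials of degree at most $M$. We use the following standard facts, which are uniform in the field (see \cite{vdDS,Tao}). Starting from sets of bounded complexity, we obtain boundedly many sets of bounded complexity by taking images, closures, irreducible components, smooth loci, or the locus where a fibre is irreducible or has a given dimension. By quantifier elimination, the same holds for sets defined by a bounded first-order condition in these notions. A set of dimension $d$ and bounded complexity has $O(Q^d)$ points over $\F_Q$.

Generic points are taken in an algebraically closed field of infinite transcendence degree over $K$. We write $\dim(x/L)$ for the transcendence degree of $L(x)$ over $L$. Tuples $x,y$ are \emph{independent over} $L$ if $\dim(x/L(y))=\dim(x/L)$. When $L$ is algebraically closed, this implies that $\ol{L(x)}\cap\ol{L(y)}=L$, and that the locus of $(x,y)$ over $L$ is the product of the loci of $x$ and $y$.

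\section{Outline of the proof}

Let $Z\subseteq V_N$ be a variety defined over $\F_q$. A nonempty set $B\subseteq Z(\F_q)$ is \emph{$(\beta,M')$-spread in $Z$} if every proper closed subset of $Z$ of complexity at most $M'$ contains at most $q^{-\beta}|B|$ points of $B$. Every set has a large spread subset.

\begin{lem}\label{lem:spread}
Let $\beta>0$ and $\Phi:\mathbb N\to\mathbb N$. For every nonempty $A\subseteq V_N(\F_q)$ there are $M=O(1)$ and a variety $Z$ over $\F_q$ of complexity at most $M$ such that $A\cap Z$ is $(\beta,\Phi(M))$-spread in $Z$ and
\[
|A\cap Z|\gg q^{-(N+1)\beta}|A|.
\]
The constants depend only on $N$ and $\Phi$.
\end{lem}

\begin{proof}
We may assume $\Phi(M)\ge2M$. Start with $Z=V_N$. If a proper closed subset of complexity at most $\Phi(M)$ contains more than $q^{-\beta}|A\cap Z|$ points of $A$, replace $Z$ by the component of that subset containing the most points of $A$, and update $M$. The dimension drops, so this happens at most $N+1$ times. At the end, $A\cap Z$ lies in the intersection of $Z$ with its Frobenius conjugate. This intersection has complexity at most $2M$, so it equals $Z$. Hence $Z$ is defined over $\F_q$.
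\end{proof}

Our upper bounds come from the following statement.

\begin{prop}\label{prop:equi}
Let $\beta>0$. There are $\delta=\delta(N,\beta)>0$ and $M'=M'(N,M,\beta)$ with the following property. Let $Z\subseteq V_N$ be a variety over $\F_q$ of dimension at least $h+2$ and complexity at most $M$, and let $B$ be $(\beta,M')$-spread in $Z$. Then for all but $O(q^{h+1})$ polynomials $a\in V_N(\F_q)$, there are a monic $W\in\F_q[t]$ and an integer $2\le m\le N$ such that:
\begin{enumerate}
\item[(1)] $W$ divides $a-b$ for every $b\in B$;
\item[(2)] for each conjugacy class $\mathcal C$ of $S_m$, the proportion of $b\in B$ for which $(a-b)/W$ is squarefree, prime to $W$, of degree $m$ and of type $\mathcal C$ is $|\mathcal C|/m!+O(q^{-\delta})$.
\end{enumerate}
The constants depend only on $N$, $M$ and $\beta$.
\end{prop}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main} assuming Proposition \ref{prop:equi}]
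It suffices to prove the last assertion of the theorem. Let $|A|\ge q^{h+1+\epsilon}$ with $q$ large. Apply Lemma \ref{lem:spread} with $\beta=\epsilon/(2N+2)$ and $\Phi(M)=M'(N,M,\beta/2)$. The set $B_0=A\cap Z$ has size $\gg q^{h+1+\epsilon/2}$, so $\dim Z\ge h+2$.

Suppose that we have $B_{i-1}\subseteq B_0$ with $|B_{i-1}|\gg|B_0|$. This set is $(\beta/2,\Phi(M))$-spread in $Z$, and it is larger than its exceptional set in Proposition \ref{prop:equi}. Choose $a_i\in B_{i-1}$ such that $a_i+1$ is not exceptional. Taking $b=a_i$ in (1) shows that $W=1$. By (2), the set
\[
B_i=\{b\in B_{i-1}:a_i-b+1\text{ is irreducible}\}
\]
has at least $|B_{i-1}|/(2N)$ elements. After $s$ steps we have $a_1,\dots,a_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sum} assuming Proposition \ref{prop:equi}]
Replace $B$ by $-B$, and assume that $q$ is large. Take $\beta=\epsilon/(6N+6)$ and $\Phi(M)=M'(N,M,\beta)$. Use Lemma \ref{lem:spread} to remove spread sets $B_1,B_2,\dots$ from $B$ until fewer than $q^{-\epsilon/6}|B|$ elements remain. Each piece has $|B_j|\gg q^{-\epsilon/3}|B|$, so its variety has dimension at least $h+2$. It suffices to prove the two estimates with $B_j$ in place of $B$. The exceptional $a$ number $O(q^{-\epsilon}|A|)$ and may be ignored.

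For the $b$ counted in (2) we have $\mu(a-b)=\mu(W)(-1)^m\operatorname{sgn}(\mathcal C)$. The sign character has mean zero, and \eqref{eq:mu} follows.

If $W=1$, then (2) gives $\E_{b\in B_j}\Lambda'(a-b)=1+O(q^{-\delta})$. If $W\ne1$, some monic irreducible $P$ divides $a-b$ for all $b\in B_j$. It then divides the difference of two fixed distinct elements of $B_j$, so there are at most $N$ choices for $P$. By hypothesis, each occurs for at most $q^{-\epsilon}|A||B|/|B_j|\ll q^{-2\epsilon/3}|A|$ values of $a$. This proves \eqref{eq:Lambda}.
\end{proof}

Proposition \ref{prop:equi} has two ingredients. Call a pair of varieties $Y,Z\subseteq V_N$ \emph{admissible} if both have dimension at least $h+2$, the differences $y-z$ with $y\in Y$ and $z\in Z$ have no root common to all of them, and at least one of these differences has degree $N$.

\begin{prop}\label{prop:mono}
Let $Y,Z$ be an admissible pair over $\F_q$ of complexity at most $M$, and let $z$ be the generic point of $Z$. There are a dense open set $Y^\circ\subseteq Y$ over $\F_q$ of complexity $O_M(1)$, and a graph on $Y^\circ(K)$ of maximum degree $O_M(1)$, with the following properties.
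\begin{enumerate}
\item[(1)] For $y\in Y^\circ(K)$, the polynomial $y-z$ is nondegenerate and has Galois group $S_N$ over $K(z)$.
\item[(2)] If $y_1,\dots,y_s\in Y^\circ(K)$ and $y_1$ is neither equal nor adjacent to any other $y_i$, then the joint Galois group of $y_1-z,\dots,y_s-z$ over $K(z)$ contains $S_N\times1\times\dots\times1$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:moment}
Keep the notation of Proposition \ref{prop:mono}, and let $\beta>0$. There are $k=k(N,\beta)$ and $M'=M'(N,M,\beta)$ such that, if $B$ is $(\beta,M')$-spread in $Z$ and $\chi$ is a nontrivial irreducible character of $S_N$, then
\[
\sum_{y\in Y^\circ(\F_q)}\Big|\E_{b\in B}\chi(y-b)\Big|^k\ll_{M,\beta}q^{(N+1)/2}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:equi} assuming Propositions \ref{prop:mono} and \ref{prop:moment}]
Let $Y\subseteq V_N$ be a variety over $\F_q$ of bounded complexity and dimension at least $h+2$. Let $W$ be the monic greatest common divisor of all the differences $y-z$. It lies in $\F_q[t]$. Let $m$ be the largest degree of $(y-z)/W$.

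For a fixed $b_0\in B$, the map $f\mapsto(f-b_0)/W$ carries $Y$ and $Z$ to an admissible pair in $V_m$. In particular $m+1\ge h+2$, so $m\ge2$. Apply the two propositions in degree $m$, and regard $Y^\circ$ as a subset of $Y$. For all but $O(q^{(N+1)/2+1})=O(q^{h+1})$ points $a\in Y^\circ(\F_q)$, we obtain
\[
\Big|\E_{b\in B}\chi\big((a-b)/W\big)\Big|\le q^{-1/k}
\]
for every nontrivial irreducible character $\chi$ of $S_m$.

For generic $z$, the polynomial $(a-z)/W$ is irreducible over $K(z)$, so it has no root in $K$. The $b$ for which $(a-b)/W$ is degenerate or shares a root with $W$ therefore lie in a proper closed subset of $Z$ of bounded complexity. Their proportion is at most $q^{-\beta}$ if $M'$ is large enough. Expanding the indicator function of $\mathcal C$ in characters gives (2) for these $a$.

Finally, $V_N(\F_q)$ is covered by boundedly many such sets $Y^\circ$ and $O(q^{h+1})$ further points. To see this, start from $Y=V_N$ and descend in dimension. If $\dim Y\le h+1$, discard $Y$. Otherwise, if $Y$ is defined over $\F_q$, keep $Y^\circ$ and continue with the components of $Y\setminus Y^\circ$. If it is not, continue with the components of the intersection of $Y$ with its Frobenius conjugate. All the complexities are bounded in terms of $N$ and $M$.
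\end{proof}

We prove Proposition \ref{prop:mono} in Sections \ref{sec:jets} and \ref{sec:mono}, and Proposition \ref{prop:moment} in Section \ref{sec:moment}.

\section{Jets on large varieties}\label{sec:jets}

In this section $Z\subseteq V_N$ is a variety of dimension $d\ge h+2$, with generic point $z$. Let $\tau$ be transcendental over $K(z)$, and put
\[
j(z,\tau)=(\tau,z(\tau),z'(\tau)),\qquad L=\ol{K(j(z,\tau))}.
\]
Our aim is to show that the jet $j(z,\tau)$ says very little about $z$ elsewhere.

\begin{lem}\label{lem:jets}
The following hold.
\begin{enumerate}
\item[(a)] If $\tau_2$ is transcendental over $K(z,\tau)$, then the six coordinates of $j(z,\tau)$ and $j(z,\tau_2)$ are algebraically independent over $K$.
\item[(b)] The map $v\mapsto(v(\tau),v'(\tau))$ has rank $2$ on the tangent space $T_zZ$.
\item[(c)] $\ol{K(z)}\cap L=K$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\tau_1,\dots,\tau_h$ algebraically independent over $K(z)$. Since $2h\ge N+1$, an element of $V_N$ is determined by its jets at these points. Let $e_i$ be the transcendence degree of $j(z,\tau_i)$ over the field generated by $K$, by $\tau_1,\dots,\tau_h$, and by the earlier jets. Then $\sum e_i=d$, and $2\ge e_1\ge e_2\ge\cdots$ by symmetry. If $e_2\le1$, we would have $d\le h+1$. This proves (a). Similarly, if the rank in (b) were at most $1$, we would have $\dim T_zZ\le h$.

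For (c), apply an automorphism over $\ol{K(z)}$ that sends $\tau$ to $\tau_2$. An element of $\ol{K(z)}\cap L$ is then algebraic over each of the two jets, and so lies in $K$ by (a).
\end{proof}

\begin{lem}\label{lem:double}
Let $i\in\{1,2\}$, and let $L_i$ be the algebraic closure of the field generated over $K$ by $\tau$ and the coefficients of $z\bmod(t-\tau)^i$. There is no monic $R\in L_i[t]$ of degree $2i$, with all its roots transcendental over $K(z)$, such that $z\bmod R$ lies in $L_i[t]$.
\end{lem}

\begin{proof}
Suppose that $R$ exists, and put $s=\lceil(N+1)/(2i)\rceil$. Take $s$ conjugates $(\tau_l,R_l)$ of $(\tau,R)$ over $K(z)$, with the $\tau_l$ algebraically independent over $K(z)$. The roots of $R_l$ lie in $\ol{K(z,\tau_l)}\setminus\ol{K(z)}$, so the $R_l$ are pairwise coprime. Their product has degree greater than $N$. By the Chinese remainder theorem, $z$ is defined over the compositum of the corresponding conjugates of $L_i$. Hence
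\[
d=\dim(z/K(\tau_1,\dots,\tau_s))\le is\le h+1,
\]
a contradiction.
\end{proof}

\begin{lem}\label{lem:base}
Let $E\subseteq E'$ be algebraically closed fields, and let $f$ be a polynomial with $\dim(f/E')=\dim(f/E)>0$. If $\rho$ and $f(\rho)$ lie in $E'$, then they lie in $E$.
\end{lem}

\begin{proof}
The locus of $f$ over $E'$ is defined over $E$, and all its points take the value $f(\rho)$ at $\rho$. Choose distinct $E$-points $f_1,f_2$ on it. Then $\rho$ is a root of $f_1-f_2$, and $f(\rho)=f_1(\rho)$.
\end{proof}

\begin{lem}\label{lem:key}
Let $L'\supseteq L$ be algebraically closed, with $z$ independent of $L'$ over $L$. Let $y\in V_N(L')\setminus V_N(L)$, and suppose that $y-z_0$ is nondegenerate for some $z_0\in Z$. Then $y-z$ has degree $N$, it has no multiple root other than possibly $\tau$, and its multiplicity at $\tau$ is at most $3$.
\end{lem}

\begin{proof}
If $\deg(y-z)<N$, then the coefficient of $t^N$ in $z$ lies in $L(z)\cap L'=L$, and hence in $K$ by Lemma \ref{lem:jets}(c). It is then constant on $Z$, contrary to the existence of $z_0$. If $(t-\tau)^4$ divides $y-z$, then $z\bmod(t-\tau)^4$ lies in $L[t]$, contrary to Lemma \ref{lem:double}.

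Suppose that $\rho\ne\tau$ is a multiple root, and put $\xi=j(z,\rho)=j(y,\rho)$.

\textbf{Case 1.} $\rho\in L'$. Lemma \ref{lem:base} gives $\rho\in L$, so the coordinates of $\xi$ lie in $L(z)\cap L'=L$. By Lemma \ref{lem:double} with $R=(t-\tau)^2(t-\rho)^2$, the root $\rho$ is algebraic over $K(z)$. Lemma \ref{lem:jets}(c) now gives $\xi\in K^3$. Thus every point of $Z$ has the jet $\xi$ at $\rho$, again contrary to the existence of $z_0$.

\textbf{Case 2.} $\rho\notin L'$. Then $\dim(\xi/L')=1$, so
\begin{equation}\label{eq:drop}
\dim(z/L(\xi))\ge\dim(z/L'(\xi))\ge\dim(z/L)-1.
\end{equation}
If $\rho$ were transcendental over $L(z)$, Lemma \ref{lem:jets}(a) would give $\dim(z/L(\xi))=\dim(z/L)-2$. So $\xi$ is algebraic over $L(z)$, and \eqref{eq:drop} gives $\dim(\xi/L)\le1$. The loci of $\xi$ over $L$ and over $L'$ therefore agree. The latter is the curve $x\mapsto(x,y(x),y'(x))$. This curve is defined over $L$ only if $y\in V_N(L)$, a contradiction.
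\end{proof}

\section{The monodromy of differences}\label{sec:mono}

Let $Y,Z$ be an admissible pair, of dimensions $d_Y,d_Z$. The lemmas of Section \ref{sec:jets} apply to both varieties.

\begin{lem}\label{lem:trans}
Let $(y,z)$ be generic in $Y\times Z$. Then $y-z$ is nondegenerate, and its Galois group over $K(y,z)$ is doubly transitive.
\end{lem}

\begin{proof}
The degree is $N$ by admissibility. Let $\rho$ be a root. If $\rho$ were algebraic over $K(y)$, Lemma \ref{lem:base} would give $\rho\in K$, and $\rho$ would be a root of every difference. So $\rho$ is transcendental over $K(y)$, and likewise over $K(z)$. If $\rho$ were a multiple root, then $j(y,\rho)=j(z,\rho)$, and Lemma \ref{lem:jets}(a) would give
\[
\dim(y,z/K)\le3+(d_Y-2)+(d_Z-2)<d_Y+d_Z.
\]
Hence $y-z$ is nondegenerate.

Let $\rho_1,\rho_2$ be distinct roots, and put
\[
v_i=y(\rho_i)=z(\rho_i),\qquad E_1=\ol{K(\rho_1,v_1)},\qquad E_2=\ol{E_1(\rho_2,v_2)}.
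\]
The field $E_1$ has transcendence degree $2$ over $K$, and $y,z$ have dimensions $d_Y-1$ and $d_Z-1$ over $E_1$. Comparing with $d_Y+d_Z$ shows that they are independent over $E_1$. If $\rho_2$ were algebraic over $E_1(y)$, Lemma \ref{lem:base} would give $\rho_2,v_2\in E_1$. This contradicts Lemma \ref{lem:double} with $R=(t-\rho_1)(t-\rho_2)$. So $\rho_1,\rho_2$ are algebraically independent over $K(y)$, and likewise over $K(z)$. By Lemma \ref{lem:jets}(a), the point $(\rho_1,v_1,\rho_2,v_2)$ is generic in $\mathbb A^4$. The same count as before shows that $y,z$ are independent over $E_2$.

Apply Lemma \ref{lem:bertini} of the Appendix first to $Z$, and then to the locus of $z$ over $E_1$, which has dimension at least $h+1$. It shows that the locus of $z$ over $E_2$ is determined by $(\rho_1,v_1,\rho_2,v_2)$. The same holds for $y$, and by independence for $(y,z)$. Any two generic points of $\mathbb A^4$ are conjugate over $K$. Thus the conjugacy class of $(y,z,\rho_1,\rho_2)$ over $K$ does not depend on the ordered pair of roots. This is double transitivity.
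\end{proof}

Let $Y^1$ be the set of $y\in Y$ such that $y-z$ is nondegenerate for some $z\in Z$. It is open, and it is dense by Lemma \ref{lem:trans}. Call $z_0\in Z$ a \emph{good point for $y$} if:
\begin{itemize}
\item $Z$ is smooth at $z_0$;
\item $y-z_0$ has degree $N$ and exactly one multiple root $\tau$, of multiplicity $2$ or $3$;
\item the map $v\mapsto(v(\tau),v'(\tau))$ has rank $2$ on $T_{z_0}Z$.
\end{itemize}
The good points for $y$ form a constructible set $G_y$.

\begin{lem}\label{lem:local}
Let $y\in Y^1$ and $z_0\in G_y$ be defined over an algebraically closed field $E\supseteq K$, and let $z$ be generic in $Z$ over $E$. The absolute Galois group of $E(z)$ has an element that acts as a transposition on the roots of $y-z$, and acts trivially on the roots of $\tilde y-z$ for every $\tilde y\in V_N(E)$ with $\tilde y-z_0$ nondegenerate.
\end{lem}

\begin{proof}
Let $(\mathcal O,\mathfrak m)$ be the completed local ring of $Z$ at $z_0$ over $E$. It is regular. By Hensel's lemma, each such $\tilde y-z$ splits over $\mathcal O$. Also $y-z=GH$, where $H$ splits and $G$ is monic and reduces to $(t-\tau)^e$, with $e\in\{2,3\}$. It suffices to show that the separable polynomial $G$ has Galois group $S_e$ over the fraction field of $\mathcal O$.

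Put $x=t-\tau$ and write $G=x^e+\dots+c_1x+c_0$, with all $c_i\in\mathfrak m$. The value and derivative of $y-z$ at $\tau$ are $c_0H(\tau)$ and $c_1H(\tau)+c_0H'(\tau)$. The rank condition therefore says that $c_0,c_1$ are linearly independent in $\mathfrak m/\mathfrak m^2$. A root $x$ of $G$ in the fraction field would lie in $\mathfrak m$, and would force $c_0\in\mathfrak m^2$. So $G$ is irreducible, which settles the case $e=2$.

If $e=3$, then $G\equiv x(x^2+c_2x+c_1)\pmod{c_0}$. The same argument in the regular ring $\mathcal O/(c_0)$ shows that the quadratic factor is irreducible. Thus a prime above $(c_0)$ in the splitting field of $G$ has even residue degree. The splitting field cannot have degree $3$, so the group is $S_3$.
\end{proof}

For an irreducible closed set $D\subseteq Z$, let $\mathcal E(D)$ be the set of $\tilde y\in Y^1$ such that $\tilde y-z$ is degenerate for all $z\in D$.

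\begin{lem}\label{lem:moving}
Let $y$ be generic in $Y$, and put $E=\ol{K(y)}$. Some component $D$ of the closure of $G_y$ has $\mathcal E(D)$ finite. Moreover, the Galois group of $y-z$ over $E(Z)$ is $S_N$.
\end{lem}

\begin{proof}
Let $\tau$ be transcendental over $E$. By Lemma \ref{lem:jets}(a), the jet $j(y,\tau)$ is generic in $\mathbb A^3$. We may therefore choose $z$ with $(z,\tau)$ generic in $Z\times\mathbb A^1$ over $K$ and $j(z,\tau)=j(y,\tau)$. We may also take $z$ independent of $y$ over $L=\ol{K(j(y,\tau))}$.

Since $\dim(y/L)=d_Y-2>0$, Lemma \ref{lem:key} applies with $L'=\ol{L(y)}=\ol{E(\tau)}$. Together with Lemma \ref{lem:jets}(b), it shows that $z\in G_y$. Let $D$ be a component of the closure of $G_y$ containing $z$.

Suppose that $\mathcal E(D)$ is infinite. It is closed in $Y^1$ and defined over $E$, so it contains a point $\tilde y\notin V_N(E)$ that is independent of $(z,\tau)$ over $E$. Then $\tilde y\notin V_N(L)$, and $z$ is independent of $L'=\ol{E(\tau,\tilde y)}$ over $L$. Since $\tau$ is transcendental over $E(\tilde y)$, we have $\tilde y(\tau)\ne y(\tau)=z(\tau)$. Lemma \ref{lem:key} now shows that $\tilde y-z$ is nondegenerate, contrary to $\tilde y\in\mathcal E(D)$.

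The set $G_y$ is nonempty, so it has an $E$-point. By Lemma \ref{lem:local}, the Galois group over $E(Z)$ contains a transposition. It is a normal subgroup of the doubly transitive group of Lemma \ref{lem:trans}. Hence it contains every transposition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mono}]
Let $Y^2$ be the set of $y\in Y^1$ satisfying the two conclusions of Lemma \ref{lem:moving}. The condition on the Galois group says that the variety of ordered roots is irreducible. So $Y^2$ is constructible of bounded complexity, and it contains the generic point of $Y$.

For $y\in Y^2$, let $\mathcal E_y$ be the union of those sets $\mathcal E(D)$ that are finite, where $D$ runs over the components of the closure of $G_y$. The relation $\tilde y\in\mathcal E_y$ is constructible of bounded complexity and has dimension at most $d_Y$. Hence the $\tilde y$ lying in infinitely many $\mathcal E_y$ are not dense in $Y$. Remove them from $Y^2$, and let $Y^\circ$ be the largest open subset of $Y$ contained in what remains. This construction is Galois invariant, so $Y^\circ$ is defined over $\F_q$. Join $y$ and $\tilde y$ when $\tilde y\in\mathcal E_y$ or $y\in\mathcal E_{\tilde y}$. This graph has bounded degree, and (1) holds by construction.

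For (2), choose a component $D$ for $y_1$ with $\mathcal E(D)$ finite. None of $y_2,\dots,y_s$ lies in $\mathcal E(D)$. A general point $z_0\in D(K)$ is therefore good for $y_1$ and makes $y_i-z_0$ nondegenerate for all $i\ge2$. By Lemma \ref{lem:local}, the joint Galois group contains $(\sigma,1,\dots,1)$ with $\sigma$ a transposition. The group surjects onto the first factor, so the conjugates of this element generate $S_N\times1\times\dots\times1$.
\end{proof}

\section{Moments and stratification}\label{sec:moment}

We now prove Proposition \ref{prop:moment}. Put
\[
r=\lceil(N+1)^2/\beta\rceil,\qquad k=2r(N+1).
\]
For a power $Q$ of $q$ and $\mathbf z\in Z^k(\F_Q)$, define
\[
S_Q(\mathbf z)=\sum_{y\in Y^\circ(\F_Q)}\prod_{i=1}^k\chi(y-z_i),
\]
where types are taken over $\F_Q$. These sums are real. The next lemma follows the method of Xu \cite{Xu}.

\begin{lem}\label{lem:strat}
There is a closed set $X\subseteq Z^k$, of bounded complexity and codimension at least $r$, such that $S_q(\mathbf z)\ll q^{d_Y/2}$ for all $\mathbf z\in Z^k(\F_q)\setminus X$.
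\end{lem}

\begin{proof}
Exchanging the order of summation gives
\[
\sum_{\mathbf z\in Z^k(\F_Q)}S_Q(\mathbf z)^{2r}
=\sum_{y_1,\dots,y_{2r}\in Y^\circ(\F_Q)}\Bigg(\sum_{z\in Z(\F_Q)}\prod_{l=1}^{2r}\chi(y_l-z)\Bigg)^k.
\]
If every $y_l$ is equal or adjacent to another entry of the tuple, then the entries form at most $r$ connected groups. There are $O(Q^{rd_Y})$ such tuples. For any other tuple, Proposition \ref{prop:mono}(2) shows that the representation with character $\chi\otimes\dots\otimes\chi$ has no invariants under the geometric Galois group. The inner sum is then $O(Q^{d_Z-1/2})$, by the trace formula and Deligne's bound \cite{Del}. Since $k\ge2rd_Y$, we obtain
\begin{equation}\label{eq:moment}
\sum_{\mathbf z\in Z^k(\F_Q)}S_Q(\mathbf z)^{2r}\ll Q^{kd_Z}\big(Q^{rd_Y}+Q^{2rd_Y-k/2}\big)\ll Q^{kd_Z+rd_Y}.
\end{equation}

Choose $\ell\in\{2,3\}$ not dividing $q$. The ordered roots form an \'etale $S_N$-cover of the nondegenerate locus of $V_N$ over $\mathbb Z[1/\ell]$. So $\chi$ is the trace function of a lisse $\ell$-adic sheaf on that locus, extended by zero. By the trace formula, $S_Q$ is the trace function of a constructible complex on $Z^k$, obtained by compactly supported pushforward along $Y^\circ$.

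The sets $Y$, $Y\setminus Y^\circ$ and $Z$ are cut out over $\F_q$ by boundedly many equations of bounded degree. Treating their coefficients as parameters, we can make the construction once, in a family of finite type over $\mathbb Z[1/\ell]$. By constructibility and base change, $Z^k$ has a partition into boundedly many smooth connected locally closed $\F_q$-subschemes $U$, of bounded complexity, on which the cohomology sheaves of the complex are lisse of bounded rank.

On each $U$, after cancelling isomorphic constituents, $S_Q$ is a combination with nonzero integer coefficients of the trace functions of distinct irreducible lisse sheaves. By \cite{Del}, these sheaves are pure of integer weights. If none remain, then $S_q=0$ on $U$. Otherwise let $w$ be the largest weight, so that $S_q\ll q^{w/2}$ on $U$. Lemma \ref{lem:weight} of the Appendix and \eqref{eq:moment} give
\[
\dim U+rw\le kd_Z+rd_Y.
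\]
If $U$ has codimension less than $r$, it follows that $w\le d_Y$. We take $X$ to be the closure of the union of the other strata.
\end{proof}

\begin{lem}\label{lem:count}
Let $X\subseteq Z^n$ be closed, of bounded complexity and codimension at least $c$. If $B$ is $(\beta,M')$-spread in $Z$, with $M'$ large in terms of the complexities of $X$ and $Z$, then
\[
|X\cap B^n|\ll q^{-\beta c/d_Z}|B|^n.
\]
\end{lem}

\begin{proof}
We use induction on $n$, regarding the empty set as having infinite codimension. The cases $n=0$ and $c\le0$ are trivial. Project to the first coordinate. Outside a proper closed set $Z'\subset Z$ of bounded complexity, the fibres of $X$ have codimension at least $c$ in $Z^{n-1}$. Over $Z'$ they have codimension at least $c-d_Z$. Since $|B\cap Z'|\le q^{-\beta}|B|$, both parts satisfy the bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moment}]
The integer $k$ is even. Using the trivial bound $S_q\ll q^{d_Y}$ on $X$, the last two lemmas give
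\[
\sum_{y\in Y^\circ(\F_q)}\Big|\E_{b\in B}\chi(y-b)\Big|^k
=\E_{\mathbf b\in B^k}S_q(\mathbf b)
\ll q^{d_Y/2}+q^{d_Y-\beta r/d_Z}\ll q^{(N+1)/2}.\qedhere
\]
\end{proof}

\section{Two constructions}

It remains to prove the lower bounds in Theorem \ref{thm:main}.

\textbf{Arbitrary $q$.} Let $A=\{f^p:\deg f\le N/p\}$, which has $q^{\lfloor N/p\rfloor+1}$ elements. Since
\[
f^p-g^p+1=(f-g+1)^p,
\]
no element of $A-A+1$ is irreducible.

\textbf{Square $q$.} Write $q=q_0^2$, and let $A$ consist of the polynomials of degree at most $N$ in $\F_{q_0}[t^2]$. Then $|A|=q_0^{h}\ge q^{N/4}$. Every nonconstant element of $A-A+1$ has even degree and coefficients in $\F_{q_0}$. Such a polynomial is reducible over $\F_q$, because an irreducible polynomial of even degree over $\F_{q_0}$ splits into two factors over the quadratic extension.

\section{Appendix}

The first lemma is a Bertini theorem for evaluation maps. The variety of squares shows that its dimension condition is sharp.

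\begin{lem}\label{lem:bertini}
Let $E$ be algebraically closed, and let $Z\subseteq V_N$ be irreducible and closed over $E$, of dimension $d>N/2+1$. Then the generic fibre of
\[
Z\times\mathbb A^1\to\mathbb A^2,\qquad(z,\tau)\mapsto(\tau,z(\tau)),
\]
is geometrically irreducible.
\end{lem}

\begin{proof}
Let $e$ be the degree over $E(\tau,z(\tau))$ of its algebraic closure in $E(Z\times\mathbb A^1)$. We show that $e=1$.

Compactify $\mathbb A^2$ to the Hirzebruch surface on which the graphs $\Gamma_z$ of polynomials of degree at most $N$ are linearly equivalent sections with self-intersection $N$. Choose a smooth projective model $\Sigma$ of the intermediate field, with a morphism $\pi$ of degree $e$ to that surface. There is a dominant rational map $\varphi:Z\times\mathbb A^1\dashrightarrow\Sigma$. For $z$ in a dense open subset of $Z$, the closures $C_z$ of $\varphi(\{z\}\times\mathbb A^1)$ are numerically equivalent irreducible curves with $\pi_*C_z=\Gamma_z$. In particular they are distinct. The Hodge index theorem gives
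\[
C_z^2\cdot eN=C_z^2\,(\pi^*\Gamma_z)^2\le(C_z\cdot\pi^*\Gamma_z)^2=N^2.
\]

Now take $z$ and $\tau_1,\dots,\tau_{d-1}$ general. The equations $\tilde z(\tau_i)=z(\tau_i)$ hold along some irreducible curve in $Z$ through $z$. Along this curve, $\varphi(\tilde z,\tau_i)$ stays in a finite fibre of $\pi$, and so is constant. Thus $C_z$ and $C_{\tilde z}$ meet in at least $d-1$ points. We conclude that $d-1\le C_z^2\le N/e$, which forces $e=1$.
\end{proof}

The second lemma recovers weights from moments; compare \cite[Proposition 1.3]{Xu}.

\begin{lem}\label{lem:weight}
Let $U$ be smooth and connected over $\F_q$. Let $S_Q=\sum_im_it_i$, where the $m_i$ are nonzero integers and the $t_i$ are the trace functions on $U(\F_Q)$ of distinct irreducible pure lisse sheaves $\mathcal F_i$. If $w$ is the largest weight and $r\ge1$, then
\[
\sum_{x\in U(\F_Q)}|S_Q(x)|^{2r}\gg Q^{\dim U+rw}
\]
for infinitely many powers $Q$ of $q$.
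\end{lem}

\begin{proof}
By H\"older's inequality we may take $r=1$, and we may then discard the sheaves of weight less than $w$. Write $Q=q^e$. By the trace formula and \cite{Del},
\[
Q^{-\dim U-w}\sum_x|S_Q(x)|^2=\sum_{i,j}m_im_j\sum_\alpha\alpha^e+o(1),
\]
where $\alpha$ runs over the normalized Frobenius eigenvalues on the top compactly supported cohomology of $\mathcal F_i\otimes\mathcal F_j^\vee$. These eigenvalues have modulus $1$. The tensor product is semisimple, so by Schur's lemma the eigenvalue $1$ occurs once if $i=j$, and does not occur otherwise. The mean of the right side over $e$ is therefore $\sum m_i^2\ge1$.
\end{proof}

\end{document}
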